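\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{Meromorphic traveling waves in lattices: Riccati lattices in the Lotka-Volterra and Holling classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the lattices $\dot M_n=R(M_n)(M_{n+1}-M_{n-1})$, where $R=F/G$ is a rational function in lowest terms. No ansatz is made for the traveling wave. We assume only that its profile $w$ is meromorphic and that $\log T(r,w)=o(r)$. For all degrees of $F$ and $G$ except $(3,1)$ and $(4,2)$, such a wave exists exactly for the Wadati lattices and, up to affine changes, for one further lattice, $R(M)=M-1/M$. For this lattice we construct a family of elliptic waves and a wave that is rational in $\tanh$. The growth condition is sharp. For arbitrary degrees, only the Wadati lattices have waves that are polynomial in $\tanh$, or rational in $\tanh$ with a free wave number. In particular, the previously reported Riccati lattices of Holling type are Wadati lattices written with a common factor.
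\end{abstract}

\begin{flushleft}
{\bf Key words:} differential-difference equations, exact traveling waves, Nevanlinna theory, Lotka-Volterra lattices, Holling lattices, Wadati lattice, Riccati lattices
\end{flushleft}

\section{Introduction}

Nonlinear lattices describe food chains, electrical networks and many other discrete systems. Their exact traveling waves are usually found by substituting a finite series in $\tanh$, or in a solution of another simple equation, and balancing the highest powers \cite{kudr,bald}. Such methods find waves efficiently. Their negative conclusions, however, apply only to the chosen ansatz.

Dimitrova \cite{dim} used this approach for generalized Lotka-Volterra and Holling lattices. She concluded that in the first class only the Wadati lattice \cite{wad} has waves polynomial in $\tanh$, while in the second class many lattices have them. Below we replace the ansatz by a growth condition, and the balance equation by an inequality from Nevanlinna theory. The uniqueness of the Wadati lattice then holds for a much larger class of waves. The conclusion about Holling lattices has to be corrected, and one exactly solvable case appears that the polynomial ansatz cannot detect.

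Sect.~2 contains the definitions and the results, and Sect.~3 the balance inequality. The Lotka-Volterra class is treated in Sect.~4 and the Holling class in Sect.~5. Sect.~6 deals with waves rational in $\tanh$ for arbitrary degrees, and Sect.~7 with waves of faster growth. Sect.~8 states what remains open.

\section{Riccati lattices}

\subsection{The lattices and their waves}

Let $F$ and $G$ be nonzero {\em coprime} complex polynomials of degrees $L$ and $P$, and put $\delta=L-P$. The generalized Holling lattice is
\begin{equation}\label{lat}
\frac{dM_n}{dt}=R(M_n)(M_{n+1}-M_{n-1}),\qquad R=\frac FG .
\end{equation}
For $P=0$ it is a generalized Lotka-Volterra lattice, and for $P=0$, $L\le2$ it is a {\em Wadati lattice}. We call it {\em exceptional} if
\begin{equation}\label{exc}
R(M)=\gamma\,\frac{(M-M_*)^2-a^2}{M-M_*},\qquad \gamma a\ne0 .
\end{equation}
These classes are invariant under affine changes of $M$.

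A {\em wave} is a solution $M_n=w(n+ct)$, where $c\neq0$ and $w$ is nonconstant and meromorphic in $\mathbb C$. Its profile satisfies
\begin{equation}\label{eq}
U(z):=w(z+1)-w(z-1)=\rho(w(z))\,w'(z),\qquad \rho=\frac{cG}{F}.
\end{equation}
A {\em Riccati wave} is a wave that is a rational function of $\tanh(kz/2+\xi_0)$. Equivalently, $w=f(e^{kz})$ with $f$ rational. A lattice with such a wave is a {\em Riccati lattice}. In \cite{dim} only polynomials in $\tanh$ were considered.

A wave is {\em subnormal} if its Nevanlinna characteristic satisfies $\log T(r,w)=o(r)$. This holds for all functions of finite order, among them rational and elliptic functions, Riccati waves and quotients of exponential polynomials.

\subsection{Results}

\begin{theorem}\label{t1}
Let $(L,P)\ne(3,1),(4,2)$. The following statements are equivalent:
\begin{enumerate}
\item[(a)] the lattice \eqref{lat} has a subnormal wave;
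\item[(b)] it is a Riccati lattice;
\item[(c)] it is a Wadati lattice or an exceptional lattice.
\end{enumerate}
In particular, a generalized Lotka-Volterra lattice has a subnormal wave if and only if it is a Wadati lattice.
\end{theorem}

\begin{theorem}\label{t2}
Let $L$ and $P$ be arbitrary, and let \eqref{lat} have a Riccati wave $f(e^{kz})$. Suppose that either
\begin{enumerate}
\item[(i)] the wave is a polynomial in $\tanh(kz/2+\xi_0)$, or
\item[(ii)] $e^k$ is transcendental over the field generated by the coefficients of $F$ and $G$.
\end{enumerate}
Then \eqref{lat} is a Wadati lattice. Consequently, the Wadati lattices are exactly the lattices \eqref{lat} that have Riccati waves for uncountably many $k$.
\end{theorem}

\begin{theorem}\label{t3}
Every lattice \eqref{lat} has a wave with $\log T(r,w)=O(r)$. Thus $o(r)$ cannot be replaced by $O(r)$ in Theorem~\ref{t1}.
\end{theorem}

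Three notes relate these results to earlier work.
\begin{description}
\item[{[1.]}] The Holling waves sought in \cite[Sect.~5]{dim} are polynomials in $\tanh$. By Theorem~\ref{t2} they exist only if the denominator divides the numerator. For example, for $F=\sum c_lM^l$ and $G=d_0+d_1M$, the condition $c_0=d_0(c_1d_1^2+c_3d_0^2-c_2d_0d_1)/d_1^3$ found there says exactly that $F(-d_0/d_1)=0$.

\item[{[2.]}] Slow growth was proposed as a selection principle for difference equations in \cite{ahh}, and Eremenko \cite{erem} used Nevanlinna theory to classify traveling waves of a partial differential equation. The closest work is that of Halburd and Korhonen \cite{hk}. They study delay equations that contain $w(z+1)-w(z-1)$ and a term $a(z)w'/w$ or $a(z)w'/w^2$. Xu and Cao \cite{xc} extended the first case to several delays and subnormal growth. The idea of comparing zeros with neighboring poles is taken from \cite{hk}. Singularity patterns of such equations are studied in \cite{stokes}, and elliptic waves of the Wadati lattice in \cite{bern}. In Yamilov's symmetry classification \cite{yam}, the integrable lattices of the form \eqref{lat} are the Wadati lattices.

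\item[{[3.]}] In \cite{hk,xc} the dependence of the coefficient of $w'$ on $w$ is prescribed. Here this coefficient is an arbitrary rational function, and it is the object of the classification. To our knowledge Theorems~\ref{t1} and \ref{t2} and the waves of the lattice \eqref{exc} are new. Theorem~\ref{t3} adapts a classical construction of Poincar\'e \cite{poin}.
\end{description}

\section{The balance inequality}

We use the standard notation of Nevanlinna theory \cite{hay}. In the proof of (a)$\Rightarrow$(c), $w$ is a subnormal wave, and $T,N,\bar N$ stand for $T(r,w)$, $N(r,w)$, $\bar N(r,w)$. The functions $m(r,a)$, $N(r,a)$, $\bar N(r,a)$ refer to the $a$-points of $w$. We write $S$ for any function of $r$ such that, for every $\varepsilon>0$, the set $\{r:|S|>\varepsilon T\}$ has density zero.

We need the following results of Zheng and Korhonen \cite[Sect.~1 and Lemma~2.1]{zk}. If $u$ is transcendental and subnormal, then
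\[
m\bigl(r,u(z\pm1)/u(z)\bigr)=o(T(r,u)),\qquad T(r,u(z\pm1))\sim T(r,u).
\]
If $V(r)\to\infty$ is nondecreasing and convex in $\log r$, and $\log V(r)=o(r)$, then $V(r+1)\sim V(r)$. All three relations hold outside a set of density zero. For rational $u\not\equiv0$ the proximity functions of $u'/u$ and $u(z\pm1)/u(z)$ are bounded, so rational waves are covered as well.

A meromorphic function $\alpha$ is {\em small} if $T(r,\alpha)=S$. A discrete set $E$, possibly with weights, is {\em negligible} if its integrated counting function satisfies $N(r,E)=S$. We use three rules.
\begin{description}
\item[(R1)] The small functions form a field, closed under differentiation and shifts. By the first main theorem, a small function that takes only finitely many values on a non-negligible set is constant.

\item[(R2)] If $n(r,E)\le C\,n(r+l,E')$ for all $r$, with $l$ fixed and $N(r,E')=O(T)$, then $N(r,E)\le CN(r,E')+S$. This follows by integration from $V(r+l)\sim V(r)$. In particular, $E$ is negligible if such a bound holds with arbitrarily small $C$ and a fixed $E'$, where $l$ may depend on $C$.

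\item[(R3)] In a vanishing sum of nonzero functions with small logarithmic derivatives, each term is a small multiple of another term.
\end{description}
Rule (R3) is a form of Borel's lemma. To prove it, group together the terms whose ratios are small. Representatives of different groups are linearly independent over the small functions. Indeed, divide a shortest relation by its first term and differentiate. The result is a shorter relation, so it is trivial, and the ratios of the terms are constant, a contradiction. Hence each group has sum zero.

Let $p(z)\ge0$ be the order of the pole of $w$ at $z$. Let $a_j$ be the distinct zeros of $F$ and $s_j$ their multiplicities. We call $z$ an {\em $F$-point} if $F(w(z))=0$. If $w(z)=a_j$ with multiplicity $e$, then by \eqref{eq} the function $U$ has a pole at $z$ of order
\begin{equation}\label{weight}
g(z)=(s_j-1)e+1\le\max\{p(z-1),p(z+1)\}.
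\end{equation}
We call $g(z)$ the {\em weight} of $z$. Note that $e\le g(z)$ if $s_j\geq2$. Let $N_*$ count the $F$-points with their weights, and let $N_0$ count the zeros of $w'$ that are not $F$-points.

\begin{lemma}\label{l1}
We have
\begin{equation}\label{bal}
(L-1)T+\sum_j m(r,a_j)+N_0\le N_*+\bar N+S .
\end{equation}
In particular, $L\le4$.
\end{lemma}

\begin{proof}
The function $U/(w-a_j)$ is the difference of two quotients of shifts of $w-a_j$, so its proximity function is $S$. Where $w$ is close to $a_j$, Eq.~\eqref{eq} gives
\[
|w-a_j|^{-s_j-1}\le \frac{C}{|w'|}\left|\frac{U}{w-a_j}\right| .
\]
These regions are disjoint for different $j$. Therefore
\[
\sum_j(s_j+1)m(r,a_j)\le m(r,1/w')+S\le T+\bar N-N(r,1/w')+S .
\]
Now substitute $s_jm(r,a_j)=s_jT-s_jN(r,a_j)+O(1)$ and
\[
N(r,1/w')=N_0+\sum_j[N(r,a_j)-\bar N(r,a_j)].
\]
This gives \eqref{bal}. Finally, $N_*\le2N+S$ by \eqref{weight} and (R2), so $L\le4$.
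\end{proof}

For $\delta=2$ the lemma leaves only $(L,P)=(2,0),(3,1),(4,2)$, which proves (a)$\Rightarrow$(c) in this case. Since (b)$\Rightarrow$(a) is clear, it remains to treat $\delta\ge3$, $\delta\le0$ and $\delta=1$, and to prove (c)$\Rightarrow$(b). Throughout, $\tau$ is a local variable near $0$.

\section{The uniqueness of the Wadati lattice}

First we recall why a Wadati lattice has Riccati waves. After a shift of $M$ we have $R=\alpha+\beta M+\gamma M^2$ with $\alpha\ne0$. For $\sinh k\ne0$, the function $u=A+e^{kz}+Ce^{-kz}$ satisfies
\begin{align*}
u(z+1)-u(z-1)&=2k^{-1}\sinh k\;u',\\
u(z+1)u(z-1)&=u^2+2A(\cosh k-1)(u-A)+4C\sinh^2k .
\end{align*}
Choose $A$ and $C$ so that the last expression equals $u^2+(\beta u+\gamma)/\alpha$. Then $w=1/u$ is a wave with $c=2\alpha k^{-1}\sinh k$.

We now show that there is no subnormal wave if $\delta\ge3$. This covers all the remaining Lotka-Volterra lattices. For $\delta\ge2$, Eq.~\eqref{eq} shows that at a pole of $w$ of order $p$ the function $U$ vanishes to order exactly $(\delta-1)p-1$.

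\begin{lemma}\label{l2}
Let $z$ be an $a_j$-point of weight $g$. Suppose that $\delta\ge3$, or that $\delta=2$ and $s_j\ge3$. Then $z$ lies in a maximal progression of step $2$ (a {\em chain}) of $a_j$-points of weight $g$, in which the midpoint of any two consecutive points (a {\em link}) is a pole of order at least $g$. Every chain is infinite.
\end{lemma}

\begin{proof}
Let $e$ be the multiplicity at $z$, and suppose that $p(z\pm1)\ge g$. Then
\[
w(z\pm2+\tau)-w(z+\tau)=O(\tau^{(\delta-1)g-1}).
\]
The exponent is positive, and it exceeds $e$ if $s_j\ge2$. So $z\pm2$ is an $a_j$-point of weight $g$, and the leading coefficient of $U$ there is a positive multiple of the one at $z$. This defines the chains.

Suppose that a chain $z,z+2,\dots,z+2l$ is finite. The coefficient of $\tau^{-g}$ in
\[
\sum_{i=0}^lU(z+2i+\tau)=w(z+2l+1+\tau)-w(z-1+\tau)
\]
is then nonzero. But by maximality $p(z-1)<g$ and $p(z+2l+1)<g$, a contradiction.
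\end{proof}

Let $\delta\ge3$. For each chain choose a direction in which it is infinite, and assign to each of its points the next link in that direction. This assignment is injective, so $N_*\le N+S$. Since $L\ge3$, Lemma~\ref{l1} forces $L=3$, $P=0$ and
\begin{equation}\label{eqs}
N_*,\ N,\ \bar N=T+S,\qquad N_0,\ m(r,a_j)=S .
\end{equation}
Thus the multiple poles are negligible, even when counted with multiplicity. If $s_j\geq2$, the $a_j$-points are assigned to multiple poles. Then $N(r,a_j)=S$, which contradicts $m(r,a_j)=S$.

So $F$ has three simple zeros and all weights equal $1$. By \eqref{eqs}, all poles outside a negligible set are links. The ends of the chains are negligible by (R2), because for every $K$ each end has $K$ points of its own chain within distance $2K$.

We may take $G=1$. Then $U=cw'/F(w)$ has simple poles at the $F$-points. Its zeros are those counted by $N_0$ and the poles of $w$, where their order is $2p-1$. Consider
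\[
\beta(z)=U(z+2)/U(z).
\]
The poles of the numerator cancel, except near the ends of chains. The same is true for the zeros of the denominator at links that are simple poles. The remaining zeros of $U$ are negligible, so $N(r,\beta)=S$. Also $m(r,\beta)=S$, and hence $\beta$ is small.

If $z$ and $z+2$ are linked and have multiplicities $e$ and $e'$, then $\beta(z)=e'/e$. The $F$-points of multiplicity at least $12$ have counting function at most $T/4+O(1)$. So the linked pairs with $e,e'<12$ have counting function at least $T/2-S$. By (R1), $\beta$ is a positive constant. The residues $ce/F'(a_j)$ of $U$ are bounded away from zero, and $U(z+2l)=\beta^lU(z)$ for all $l\in\mathbb Z$. Therefore $\beta=1$.

Linked points thus have the same multiplicity $e$. At their link $U$ vanishes to order at least $e$, so $e\le2p-1$. Summing over the assignment gives $\sum_jN(r,a_j)\le2T+S$. By \eqref{eqs} this sum is $3T+S$. This contradiction settles the case $\delta\ge3$.

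\section{Holling lattices}

\subsection{Case $L\le P$}

We show that $R$ is constant. At a pole of order $p$, the function $U$ has a pole of order $(1-\delta)p+1$, so one neighbor is a pole of at least this order. Repeating the argument, we obtain poles $z\pm l$, $l=0,1,\dots$, with a fixed sign. Their orders are at least $l+1$, and at least $2^l$ if $\delta<0$. Consequently
\[
\tfrac12K^2\,\bar n(r,w)\le(2K+1)\,n(r+K,w)\qquad\text{for every }K .
\]
By (R2), $\bar N=S$. By \eqref{weight}, also $\bar N(r,a_j)=S$.

Suppose that $L\ge1$. By the second main theorem $F$ has only one distinct zero, which we shift to $0$. Then $\alpha=w'/w$ is small, and
\[
w(z+1)-w(z-1)=\alpha\sum_{l=1-L}^{1-\delta}\gamma_lw^l,\qquad\gamma_{1-L}\gamma_{1-\delta}\ne0 .
\]
The two extreme exponents are different, since $P\ge1$. By (R3), $w^{1-L}$ and $w^{1-\delta}$ are small multiples of $w(z+1)$ and $w(z-1)$, in some order. Comparing characteristics, we find that the exponents are $-1$ and $1$. But if one of the ratios $w(z\pm1)/w(z)$ is small, so is the other. Then $w^2$ is small, which is impossible.

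Suppose that $L=0<P$. A pole would make $n(r,w)$ grow exponentially, so $w$ is entire. Comparing degrees in \eqref{eq} shows that $w$ is not a polynomial. Let $\mathcal M(r)=\max_{|z|=r}|w|$. Integration of \eqref{eq} gives $\mathcal M(r)^2\le Cr\mathcal M(r+1)$, so $\mathcal M(r+1)\ge\mathcal M(r)^{3/2}$ for large $r$. Hence $\log\mathcal M(r)$ grows exponentially. This contradicts the bound $\log\mathcal M(r)\le(2r+1)T(r+1,w)$.

\subsection{Case $L=P+1$: blocks of poles}\label{blocks}

The lattices with $L=1$ are Wadati lattices, so let $L\ge2$. After an affine change of $w$ we have
\begin{equation}\label{norm}
\rho(w)=w^{-1}+O(w^{-3}),\qquad w\to\infty .
\end{equation}
At a pole of order $p$ we then have $U=-p/\tau+O(1)$. At a simple pole,
\begin{equation}\label{loc}
w=\frac\lambda\tau+b+O(\tau),\qquad U=-\frac1\tau+\frac b\lambda+O(\tau).
\end{equation}
A {\em block} is a maximal run of poles with step $1$. For a finite block $z_1,\dots,z_\ell$, where $z_i=z_0+i$, we call $z_0$ and $z_{\ell+1}$ its {\em borders}. Let $\lambda_i$ and $b_i$ be the residue and the constant term of $w$ at $z_i$.

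\begin{lemma}\label{l3}
A finite block has even length $\ell$ and consists of simple poles. Moreover, $\lambda_1=-\lambda_\ell=\ell/2$ and $b_{\ell+1}=-b_0$.
\end{lemma}

\begin{proof}
For $2\le2i\le\ell+1$ the principal part of $w$ at $z_{2i}$ is
\[
-[p(z_1)+p(z_3)+\dots+p(z_{2i-1})]/\tau\ne0 .
\]
So $\ell$ is even and the poles of even index are simple. The same argument from the right end applies to the poles of odd index. This also gives $\lambda_1$ and $\lambda_\ell$.

Near a simple pole, \eqref{norm} gives $wU=w'+O(1)$, which has no residue. Summed over the block, $wU$ telescopes to
\[
w(z_\ell+\tau)w(z_{\ell+1}+\tau)-w(z_0+\tau)w(z_1+\tau).
\]
Hence $\lambda_\ell b_{\ell+1}-\lambda_1b_0=0$.
\end{proof}

A finite block is {\em proper} if neither $z_{-1}$ nor $z_{\ell+2}$ lies in an infinite block. At a border of a proper block, $U$ has a simple pole with
\begin{equation}\label{res}
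\operatorname{res}U=(\ell+\ell')/2>0,
\end{equation}
where $\ell'\ge0$ is the length of the block on the other side of that border. So the value of $w$ there is a simple zero of $F$.

Call a point {\em remote} if it is not a pole and is adjacent to a block that is infinite or not proper. Then all but at most one of its successors, or all but at most one of its predecessors, are poles. Each coset of $\mathbb Z$ contains at most four such points. So their set $E$ satisfies $Kn(r,E)\le4n(r+K+1,w)$ for every $K$, and it is negligible.

The $F$-points of weight $g\ge2$ are negligible even with their weights. Indeed, if $p(z+1)\ge g\ge2$, then $z+1$ begins an infinite block, and $p(z+1)=p(z+3)=\cdots$. The same holds to the left, and (R2) applies.

Let $N_b$ count the borders of proper blocks, each point once. We have shown that $N_*=N_b+S$. Each border is adjacent to an end pole of its block, and the two end poles of a block are distinct. Hence $N_b\le\bar N+S$, and Lemma~\ref{l1} gives
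\begin{equation}\label{bal1}
(L-1)T+\sum_jm(r,a_j)+N_0\le N_b+\bar N+S\le2T+S .
\end{equation}
Thus $L=2$ or $L=3$.

\subsection{Case $P=1$, $L=2$}

We allow $a_1=a_2$ for the moment. By \eqref{norm},
\[
\rho=\frac{w-\Sigma}{(w-a_1)(w-a_2)},\qquad\Sigma=a_1+a_2 .
\]
Coprimality means that $a_1a_2\ne0$. If there is a proper block, then $b_0$ and $-b_0$ are zeros of $F$. So $\Sigma=0$, and the lattice is exceptional.

Suppose that there is no proper block. Then $N_*=S$, and \eqref{bal1} gives $\bar N=T+S$ and $m(r,a_j)=S$. A double zero would give $N(r,a_1)\le N_*=S$, so $a_1\ne a_2$. The function
\[
\Lambda=-(w-a_1)(w-a_2)/w'
\]
is small, because $1/\Lambda$ is a combination of logarithmic derivatives whose only poles are simple poles at the $F$-points. Put $B=(\Lambda'+\Sigma)/2$. At a simple pole \eqref{loc} we find $\Lambda=\lambda$ and $B=b$.

Multiple poles and remote points are negligible. So for all poles $z$ outside a negligible set, the three points $z$, $z\pm1$ are simple poles. By \eqref{loc} and (R1), the relations
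\[
\Lambda(z+1)-\Lambda(z-1)=-1,\qquad B(z+1)-B(z-1)=B(z)/\Lambda(z)
\]
hold identically. Differentiating the first relation gives $B(z+1)=B(z-1)$, so $B=0$. Hence $\Lambda$ is linear, and $\Lambda=-(z-z_*)/2$. Integration gives
\[
\frac{w-a_1}{w-a_2}=C(z-z_*)^{2(a_1-a_2)}.
\]
Thus $w$ is rational, and all its blocks are proper. Since $w$ has poles, this is a contradiction.

\subsection{Case $P=2$, $L=3$}

We show that there is no subnormal wave. Now \eqref{bal1} gives $N_b,\bar N=T+S$ and $N_0,m(r,a_j)=S$. In particular $m(r,w)=S$. A multiple zero $a_j$ would give $N(r,a_j)\le N_*-N_b=S$, which is impossible. So
\[
\rho=\sum_{j=1}^3\frac{\theta_j}{w-a_j},\qquad\theta_j\ne0,\qquad\sum\theta_j=1,\qquad\sum\theta_ja_j=0 .
\]

Call a block of length $2$ a {\em pair} if neither $z_{-1}$ nor $z_4$ is a pole. Since $N_b=\bar N+S$, two sets are negligible: the poles that are not end poles of proper blocks, and the borders shared by two blocks. The end poles of blocks of length at least $4$ are adjacent to interior poles, so they are negligible too. Hence, outside a negligible set, every pole lies in a pair and every $F$-point is a border of a pair. The pairs have counting function $T/2+S$.

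By \eqref{res}, a border of a pair with value $a_j$ has multiplicity $1/\theta_j$. By \eqref{loc} and Lemma~\ref{l3}, every pair satisfies
\begin{equation}\label{pair}
\lambda_1=1,\qquad\lambda_2=-1,\qquad b_2-b_1=b_0=-b_3 .
\end{equation}

Consider
\[
Z=\frac{w''}{w'}-\sum_j(1-\theta_j)\frac{w'}{w-a_j}.
\]
This function is regular at the borders of pairs. It is also regular at a simple pole of $w$, where it equals $(a_1+a_2+a_3-2b)/\lambda$. Its poles are simple and form a negligible set, so $Z$ is small. By \eqref{pair}, $Z(z_1)+Z(z_2)=2b_0$. By (R1), $Z(z)+Z(z+1)$ is a constant $2a$. So every pair has $b_0=a$ and $b_3=-a$. We number the zeros so that $a_1=a$.

If $a=0$, the borders with value $a_1$ have counting function $T+S$. Then $\theta_1=1$, so $\theta_2=-\theta_3$ and $a_2=a_3$, which is false. Hence $a\ne0$, and we may take $a_2=-a$. Each of the values $\pm a$ is taken on borders with counting function $T/2+S$. So $\theta_1,\theta_2\in\{1,\frac12\}$. If both equal $\frac12$, then $\theta_3=0$. If exactly one does, then $a_3=\pm a$. Therefore $\theta_1=\theta_2=1$, $a_3=0$ and $Z=w''/w'-2w'/w$.

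Put
\[
X=\frac{w'}{w-a}-\frac{w'}w,\qquad V=w-\frac{w'}w,\qquad\xi(z)=2X(z)-V(z+1).
\]
For a pair, direct expansion gives
\begin{gather*}
2X(z_0+\tau)=\frac2\tau+Z(z_0)+O(\tau),\qquad V(z_1+\tau)=\frac2\tau+O(\tau),\\
X(z_1)=-a,\qquad V(z_2)=2b_2 .
\end{gather*}
Outside a negligible set, $X$ has poles only at the points $z_0$, and $V$ only at the points $z_1$. These poles cancel in $\xi$. Since $m(r,\xi)=S$, the function $\xi$ is small. Moreover $\xi(z_0)=Z(z_0)$, so $\xi\equiv Z$ by (R1).

At $z_1$ this identity reads $-2a-2b_2=-2b_1$. Together with \eqref{pair} it gives $a=0$, a contradiction. This completes the proof of (a)$\Rightarrow$(c).

\subsection{Waves of the exceptional lattice}

We use the classical parametrization of a symmetric biquadratic curve, which goes back to Euler; see \cite[Sect.~15.10]{bax}. For a parameter $\mu\ne0$ let
\begin{align*}
Q(y,Y)&=(yY+1)(yY+y+Y-1)-\tfrac\mu2(y^2-1)(Y^2-1)\\
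&=A(y)Y^2+(y^2+1)Y+C(y).
\end{align*}
Then $Q(y,1)=2y(y+1)$ and $Q(y,-1)=2(y-1)$. The discriminant with respect to $Y$ is
\[
W(y)=J(y)^2-4y(y^2-1),\qquad J(y)=y^2+1-\mu(y^2-1).
\]
Its coefficients of $y^4,y^3,y,1$ are $(1-\mu)^2,-4,4,(1+\mu)^2$. Hence $W$ is not a square when $\mu\ne0$. Also $A+C=y^2+2y-1$ is coprime to $y^2+1$. So $Q$ is irreducible.

On the curve $Q=0$ put $d\zeta=dy/Q_Y=-dY/Q_y$, so that $(dy/d\zeta)^2=W(y)$. We count $\infty$ as a root of $W$ if $\mu=1$. If the four roots are distinct, $y$ is an elliptic function of $\zeta$. If $W$ has one double and two simple roots, the curve is rational and $d\zeta$ has two simple poles and no zeros. Then $y$ is a rational function of $e^{\omega\zeta}$ for some $\omega\ne0$.

In both cases consider two involutions of the curve: the exchange of the two roots $Y$, and the exchange of $y$ and $Y$. Both reverse $d\zeta$, so both are reflections of $\zeta$. Hence there is an $h$ such that $y_\pm=y(\zeta\pm h)$ are the two roots of $Q(y(\zeta),\cdot)$, with $y_+=Y$. It follows that
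\[
y_+-y_-=\frac{y'}{A(y)},\qquad y_++y_-=-\frac{y^2+1}{A(y)},
\]
\[
(1-y_+^2)(1-y_-^2)=\frac{Q(y,1)Q(y,-1)}{A(y)^2}=\frac{4y(y^2-1)}{A(y)^2}.
\]
In particular $h\neq0$. For $u=(1+y^2)/(1-y^2)$ we obtain
\[
u(\zeta+h)-u(\zeta-h)=\frac{2(y_+^2-y_-^2)}{(1-y_+^2)(1-y_-^2)}=\frac{(1+y^2)y'}{2y(1-y^2)}=\frac{uu'}{2(u^2-1)} .
\]
Thus the lattice \eqref{exc} has the wave
\begin{equation}\label{wave}
M_n(t)=M_*+a\,\frac{1+y(\zeta)^2}{1-y(\zeta)^2},\qquad\zeta=nh+\tfrac12\gamma at+\zeta_0 .
\end{equation}

For $\mu=1$ we have $W=4(1+y-y^3)$, which has distinct roots. Then $y=-\wp(\zeta)$, where
\[
\wp'^2=4\wp^3-4\wp+4,\qquad\wp(h)=1,\qquad\wp'(h)=-2 .
\]
Consequently \eqref{wave} is elliptic for all but finitely many $\mu$.

To obtain a Riccati wave, choose $d$ and $y_*$ with $d^2+2d+8=0$ and $y_*-1/y_*=d$, and put
\[
\mu=\frac{2-d}{2d}\left(y_*+\frac1{y_*}\right)\ne0 .
\]
Then $J(y_*)=d(y_*^2+1)/2$. Using $d(d^2+4)=16$ and $(1-\mu)(y^2-1)=J-2$, we find
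\[
W(y_*)=W'(y_*)=0,\qquad W''(y_*)=2(3d^2+4)/d\ne0 .
\]
Since $W$ is not a square, its other two roots are simple. So \eqref{wave} is a Riccati wave. This completes the proof of Theorem~\ref{t1}.

\section{Riccati waves for arbitrary degrees}

We now prove Theorem~\ref{t2}. With $x=e^{kz}$ and $q=e^k$, Eq.~\eqref{eq} becomes
\begin{equation}\label{qeq}
f(qx)-f(x/q)=k\,xf'(x)\,\rho(f(x)).
\end{equation}
Neither $f(0)$ nor $f(\infty)$ is a zero of $F$, since otherwise the left side would vanish at that point and the right side would not. We therefore regard the $F$-points as points $x\ne0,\infty$.

Let $K=\deg f$. By the Riemann-Hurwitz formula, the sum of their weights is
\[
LK-\sum(e-1)\ge LK-2K+2 .
\]
The left side of \eqref{qeq} has at most $2K$ poles, so $L\le3$. In particular, no lattice with $(L,P)=(4,2)$ is a Riccati lattice.

\subsection{Polynomials in $\tanh$}

Here $f$ has a single pole $x_0\ne0,\infty$, of order $K$. Also $q^2\ne1$, because $U\not\equiv0$. The left side of \eqref{qeq} is regular at $x_0$, so $\delta\ge2$. Its only poles are $q^{\pm1}x_0$, so there are exactly two $F$-points, each of weight $K$.

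Every zero of $F$ is taken $K$ times. If $F$ has two distinct zeros, then $(s_j-1)K+1=K$, so $s_1=s_2=1$. If it has only one, then $K\ge2$ and $(s_1-1)K+2=2K$, so $s_1=2$. In both cases $L=2$, and hence $P=0$. This proves the theorem under assumption (i).

\subsection{Transcendental $q$}

By Theorem~\ref{t1} it remains to exclude the exceptional lattices and the case $(L,P)=(3,1)$. Since $q$ is not a root of unity, every coset $z+\mathbb Z$ contains only finitely many poles of $w$. By Lemma~\ref{l2}, $F$ has no triple zero. Call an $F$-point $z$ {\em initial} if $z-1$ is not a pole.

\begin{lemma}\label{l4}
In these cases every zero of $F$, with at most one exception, is taken with multiplicity one at some initial point. If $F$ has a double zero, then its simple zero is taken at some initial point.
\end{lemma}

\begin{proof}
Since $\delta\ge1$, comparing orders at $x=0$ in \eqref{qeq} shows that $f_0=f(0)$ is finite. Let $l$ be the first exponent in the Taylor series of $f-f_0$. Then
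\[
(q^l-q^{-l})/l=k\rho(f_0).
\]
The first exponent not divisible by $l$ would satisfy the same relation, which is impossible for transcendental $q$. So we may replace $k$ by $lk$ and rescale $x$. This gives $f=f_0+x+\cdots$ and
\begin{equation}\label{qeq2}
f(qx)-f(x/q)=(q-q^{-1})\,xf'(x)\,\frac{R(f_0)}{R(f(x))}.
\end{equation}

Choose a non-archimedean absolute value $\|\cdot\|$ on $\mathbb C$ that is trivial on the algebraic closure of the coefficient field and satisfies $\|q\|>1$. Nonzero integers have norm $1$, and so do the differences of distinct zeros of $FG$. We use the Newton polygon rule \cite[Ch.~6]{rob}: if a rational function has no poles in $\|x\|\le r$, its number of zeros there is the largest index of a maximal term of its Taylor series at radius $r$. Let $\nu(r)$ be this index for $f-f_0$.

Let $r_0$ be the least norm of an $F$-point. If $x$ is a pole of least norm, then $x/q$ is an $F$-point by \eqref{qeq2}. So there are no poles in $\|x\|<r_1:=\|q\|r_0$, and all $F$-points in $\|x\|\le r_1$ are initial. By the choice of $r_0$, the maximal term of $f-f_0$ at radius $r_0$ has size $\eta=\min_j\|a_j-f_0\|$.

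Suppose that $\eta\ge1$. Then $\|a_j-f_0\|=\eta$ for all $j$. In $\|x\|\le r_0$ each $a_j$ is taken $\nu(r_0)$ times, while $f'$ has $\nu(r_0)-1$ zeros. So at most one $a_j$ is taken only at multiple points, and the lemma follows.

Suppose that $\eta=\|a_i-f_0\|<1$. The other zeros of $FG$ are at distance $1$ from $f_0$. Hence $R(f(x))$ has no zeros or poles in $\|x\|<r_0$. Counting the zeros of both sides of \eqref{qeq2} gives $\nu(\|q\|r)=\nu(r)$ for $r<r_0$. Therefore $\nu(r)=1$ for all $r<r_1$. In particular, $a_i$ is taken at a simple initial point $x_1$ of norm $r_0$.

Call a rational function $\phi$ a {\em unit} if $\phi(0)=1$ and $\phi$ has no zeros or poles in $\|x\|\le r_0$. Equivalently, $\phi(0)=1$ and $\|\phi-1\|<1$ on this disc. The functions
\[
\frac{f-f_0}{x},\qquad f',\qquad\frac{f-a_i}{(f_0-a_i)(1-x/x_1)}
\]
are units. So \eqref{qeq2} gives $f(qx)-f_0=qx\,\phi(x)(1-x/x_1)^{-s_i}$ with a unit $\phi$. For $j\ne i$, the $a_j$-points $qx_1\tau$ with $\|\tau\|\le1$ are therefore the solutions of
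\[
qx_1\tau\,\phi(x_1\tau)-(a_j-f_0)(1-\tau)^{s_i}=0 .
\]
All of them are initial. If $r_1>1$, there is exactly one solution. If $r_1\le1$, there are exactly $s_i$ solutions, unless $s_i=1$ and $\|qx_1+a_j-f_0\|<1$. This can happen for at most one $j$. The lemma follows for $s_i=1$, and also for $s_i=2$, when $F$ has only one other zero.
\end{proof}

For an exceptional lattice normalized by \eqref{norm}, both residues of $\rho$ equal $\frac12$. All blocks are proper, so by \eqref{res} every $F$-point has even multiplicity $\ell+\ell'$. This contradicts Lemma~\ref{l4}.

Now let $(L,P)=(3,1)$. An affine change gives $\rho=w/F(w)$ with $F$ monic, and then $a_j\ne0$. At a simple pole with residue $\lambda$ we have $U=-1/\lambda+O(\tau)$.

Suppose that $w(z)=a_i$ and that $z+1$ is a simple pole with residue $\lambda$. Then $w(z+2)=a_i-1/\lambda$. If this value is not a zero of $F$, then $z+3$ is a simple pole with the same residue, and so on. The process must stop, so
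\begin{equation}\label{step}
\lambda=\frac{\ell}{a_i-a_j}\qquad\text{for some }j\ne i\text{ and some integer }\ell\ge1 .
\end{equation}
For a simple pole at $z-1$ the same formula holds with $-\lambda$ in place of $\lambda$.

{\em Three simple zeros.} All poles of $U$ are simple. Hence so are all poles of $w$, as one sees from the leftmost multiple pole in a coset. The residue of $\rho$ at $a_i$ is $a_i/F'(a_i)$. By \eqref{step}, the multiplicity of an $a_i$-point therefore has the form
\begin{equation}\label{mult}
e=\ell\left(1-\frac{a_h}{a_i}\right)+\ell'\left(1-\frac{a_{h'}}{a_i}\right),\qquad h,h'\ne i,
\end{equation}
with integers $\ell,\ell'\ge0$, and with $\ell'=0$ at an initial point.

A simple initial point gives $a_h/a_i=1-1/\ell\in(0,1)$. By Lemma~\ref{l4} this occurs for two different $i$, so all three zeros lie on one ray from the origin. For the zero of least modulus, \eqref{mult} then gives $e\le0$, a contradiction.

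{\em A double zero $a_1$ and a simple zero $a_2$.} Put $\beta=a_1/(a_1-a_2)$. Then $\rho\sim\beta/(w-a_1)^2$ near $a_1$, and the residue of $\rho$ at $a_2$ is $(1-\beta)/(a_2-a_1)$. By \eqref{step}, an initial $a_2$-point of multiplicity $e$ gives
\begin{equation}\label{b1}
\beta=1-\ell/e,\qquad\ell\ge1 .
\end{equation}

Next let $z$ be an $a_1$-point of multiplicity $e$ with $p(z-1)\le1$. Every initial $a_1$-point has this property, and so does the leftmost $a_1$-point of a coset. Write
\[
w(z+2l+\tau)=a_1+\alpha_l\tau^e+\cdots,\qquad w(z+2l-1+\tau)=\Lambda_l\tau^{-e-1}+\cdots,
\]
with $\Lambda_0=0$. As long as the denominators are nonzero, \eqref{eq} gives
\[
\Lambda_{l+1}=\Lambda_l+\frac{\beta e}{\alpha_l},\qquad\alpha_{l+1}=\alpha_l-\frac{e+1}{\Lambda_{l+1}} .
\]
Hence $\Lambda_l\alpha_l=l(\beta e-e-1)$ and $\Lambda_{l+1}\alpha_l=(l+1)\beta e-l(e+1)$. The coset contains only finitely many poles, so one of these products vanishes for some $l\ge1$. Thus
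\[
\beta=\frac{e+1}e\qquad\text{or}\qquad\beta=\frac{l(e+1)}{(l+1)e}.
\]
So $\beta>0$, and $\beta\ge1$ if $e=1$.

By Lemma~\ref{l4} and \eqref{b1} we have $\beta<1$. So $a_1$ has no simple initial point, and therefore $a_2$ has one. Now \eqref{b1} gives $\beta\le0$, a contradiction. This proves the theorem under assumption (ii).

The last statement of Theorem~\ref{t2} follows because only countably many $k$ violate (ii), while the Wadati waves of Sect.~4 exist whenever $\sinh k\neq0$.

\section{Waves of faster growth}

We prove Theorem~\ref{t3}. Take $k>0$ and a point $f_0$ with $R(f_0)\ne0,\infty$, and put $c=2R(f_0)k^{-1}\sinh k$. Let $\varphi+\sum_{j\ge2}h_j\varphi^j$ be the local primitive of $R(f_0)/R(f_0+\varphi)$. A series $f=f_0+\varphi(x)$, with $\varphi=x+\sum_{l\ge2}\varphi_lx^l$, satisfies \eqref{qeq} if and only if
\[
\left(\frac{\sinh lk}{l\sinh k}-1\right)\varphi_l=[x^l]\sum_{j\ge2}h_j\varphi^j,\qquad l\ge2 .
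\]
The right side involves only $\varphi_2,\dots,\varphi_{l-1}$, and the factor on the left is at least $\cosh k-1$. So $\varphi$ is determined recursively. It is majorized by the analytic solution $\psi=x+\cdots$ of
\[
\psi=x+(\cosh k-1)^{-1}\sum_{j\ge2}|h_j|\psi^j,
\]
and hence it converges near $0$.

Since $q=e^k>1$, the relation $f(qx)=f(x/q)+kxf'(x)\rho(f(x))$ continues $f$ meromorphically to the whole plane. With the standard estimate $m(r,f'/f)=O(\log T(qr,f)+\log r)$, this relation also gives $T(qr,f)\le CT(r,f)$ for large $r$. Thus $f$ has finite order, and it is a quotient of two entire functions of finite order. Their maximum moduli on $|x|=e^{kr}$ show that the wave $w(z)=f(e^{kz})$ satisfies $\log T(r,w)=O(r)$.

\section{Concluding remarks}

The uniqueness of the Wadati lattice in the Lotka-Volterra class does not depend on the $\tanh$ ansatz. It holds for all subnormal waves, and it fails for waves of the next rate of growth. In the Holling class the polynomial ansatz gives no new lattices. Rational functions of $\tanh$ do give the lattice \eqref{exc}, although by Theorem~\ref{t2} only for countably many wave numbers.

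Two limitations should be stated. First, the elliptic example with $\mu=1$ is real for real parameters but has poles, and the Riccati wave of the lattice \eqref{exc} has complex parameters. We do not claim that this lattice has a bounded real wave in closed form.

Second, we have not decided whether lattices of degrees $(3,1)$ or $(4,2)$ can have subnormal waves. For Riccati waves the only undecided case is $(L,P)=(3,1)$ with $e^k$ algebraic over the coefficient field and a profile that is not a polynomial in $\tanh$.

\begin{thebibliography}{99}
\bibitem{kudr} N. A. Kudryashov, Simplest equation method to look for exact solutions of nonlinear differential equations, Chaos Solitons Fractals 24 (2005), 1217--1231.
\bibitem{bald} D. Baldwin, \"U. G\"okta\c s, W. Hereman, Symbolic computation of hyperbolic tangent solutions for nonlinear differential-difference equations, Comput. Phys. Commun. 162 (2004), 203--217.
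\bibitem{dim} Z. I. Dimitrova, On traveling waves in lattices: The case of Riccati lattices, arXiv:1208.2414 (2012).
\bibitem{wad} M. Wadati, Transformation theories for nonlinear discrete systems, Prog. Theor. Phys. Suppl. 59 (1976), 36--63.
\bibitem{ahh} M. J. Ablowitz, R. Halburd, B. Herbst, On the extension of the Painlev\'e property to difference equations, Nonlinearity 13 (2000), 889--905.
\bibitem{erem} A. Eremenko, Meromorphic traveling wave solutions of the Kuramoto-Sivashinsky equation, J. Math. Phys. Anal. Geom. 2 (2006), 278--286.
\bibitem{hk} R. Halburd, R. Korhonen, Growth of meromorphic solutions of delay differential equations, Proc. Amer. Math. Soc. 145 (2017), 2513--2526.
\bibitem{xc} L. Xu, T. Cao, Meromorphic solutions of delay differential equations related to logistic type and generalizations, Bull. Sci. Math. 172 (2021); arXiv:1812.11545.
\bibitem{stokes} A. Stokes, Singularity confinement in delay-differential Painlev\'e equations, arXiv:2006.03392 (2020).
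\bibitem{bern} B. K. Berntson, Special solutions of bi-Riccati delay-differential equations, SIGMA 14 (2018), 020.
\bibitem{yam} R. Yamilov, Symmetries as integrability criteria for differential difference equations, J. Phys. A 39 (2006), R541--R623.
\bibitem{poin} H. Poincar\'e, Sur une classe nouvelle de transcendantes uniformes, J. Math. Pures Appl. (4) 6 (1890), 313--365.
\bibitem{hay} W. K. Hayman, Meromorphic Functions, Clarendon Press, Oxford, 1964.
\bibitem{zk} J. Zheng, R. Korhonen, Studies of differences from the point of view of Nevanlinna theory, Trans. Amer. Math. Soc. 373 (2020), 4285--4318; arXiv:1806.00212.
\bibitem{bax} R. J. Baxter, Exactly Solved Models in Statistical Mechanics, Academic Press, London, 1982.
\bibitem{rob} A. M. Robert, A Course in $p$-adic Analysis, Springer, New York, 2000.
\end{thebibliography}

\end{document}
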